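# Rigorous Bounds on the Thermodynamic Properties of Universal Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a self-consistent theory for the normal phase of a spin-balanced Fermi gas with zero-range attraction, together with a proof of its error. We show that at every temperature and coupling, the exact pair propagator obeys the ladder flow equation up to an explicit term built from the propagator itself. This closes into a self-consistent inequality whose solutions bound the exact pressure and contact from both sides. We solve it from weak coupling to unitarity for fugacity $z\le 1/10$, uniformly in the volume and the ultraviolet cutoff. In this range, the Nozières–Schmitt-Rink pressure differs from the exact pressure by at most $4.2\,z^3k_BT/\lambda^3$, where $\lambda$ is the thermal wavelength.

## I. Introduction

Near a Feshbach resonance, the scattering length $a$ of a two-component Fermi gas can be made much larger than the range of the interaction. At unitarity, where $1/a=0$, the pressure in thermal units is then a universal function of the fugacity $z=e^{\mu/k_BT}$. This function has been measured accurately [1,2], but the absence of a small coupling makes it hard to calculate with a known error.

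Weiler and De Silva [3] described the normal phase by a Hartree–Fock-like equation for the self-energy. Like the ladder theory of Nozières and Schmitt-Rink (NSR) [4], their theory is simple, but its accuracy is known only by comparison with data. The virial coefficients have been calculated through fifth order [5–7], without a bound on the remainder of the series. Diagrammatic Monte Carlo is very precise, although its resummation rests on an instanton analysis rather than on a proof [8,9].

Rigorous results are recent. Goto [10] proved stability of the zero-range gas and the existence of its ground-state energy density. For lattice fermions, Rayudu *et al.* [11] proved a Lee–Yang theorem in the pairing field. Related determinant polynomials have since led to efficient algorithms [12,13] and to correlation inequalities for the Hubbard model [14]. To our knowledge, none of these works gives an explicit error bound for the zero-range equation of state at positive temperature.

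In this paper, we supply such a bound. In Section II, we prove that all diagrams beyond the ladder are controlled by a single closed expression, Eq. (6), at any temperature. We then turn it into a self-consistent theory with a two-sided error, Eqs. (8) and (9). The polynomial method follows Refs. [11–16], and the idea of a differential inequality in the coupling comes from Ising and $\phi^4$ theory [17]. In Section III, we solve the theory for $1/a\le0$ and $z\le1/10$, and obtain the explicit bounds in Eqs. (21) and (22).

## II. A Self-Consistent Theory with a Rigorous Error Term

We set $\hbar=m=k_BT=1$ and write $q=\lambda^{-3}=(2\pi)^{-3/2}$. The interaction is $-g\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$ with $g\ge0$, and it acts inside a cube $\Lambda$ of the infinite ideal gas. To regularize it, we keep space continuous and insert its normal-ordered exponential at $M\ge100$ imaginary times, spaced by $\delta=1/M$.

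A space-time point is $X=(x,t)$, with $t\in\{\delta,2\delta,\dots,1\}$ taken modulo 1, so that the origin is $0=(0,1)$. A time integral always means $\delta\sum_t$. The free propagator is the antiperiodic extension of

$$G(x,t)=\int\frac{d^3k}{(2\pi)^3}\,e^{ik\cdot x}\,\frac{e^{-t(k^2/2-\mu)}}{1+e^{-(k^2/2-\mu)}}. \tag{1}$$

By Wick's theorem, the partition function relative to the ideal gas is

$$W_0=\sum_{n\ge0}\frac{g^n}{n!}\int_\Lambda dY_1\cdots dY_n\,\big[\det G(Y_i-Y_j)\big]^2. \tag{2}$$

The space-time Fourier transform of $G$ is integrable. Gram's inequality therefore bounds the determinant by $(\text{const})^n$, and the series is entire in $g$.

Let $W(X;Z)$ be the same series with an extra row $X$ and an extra column $Z$ in the determinant. Define $W(X,X';Z,Z')$ likewise. The exact pair propagator is $\Gamma(X,Z)=W(X;Z)/W_0\ge0$. The pressure and the Tan contact density [18] are

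$$P-P_0=\frac{\ln W_0}{|\Lambda|}=\int_0^g dg'\,\langle\Gamma(Y,Y)\rangle_\Lambda,\qquad C=g^2\langle\Gamma(Y,Y)\rangle_\Lambda, \tag{3}$$

where $P_0$ is the ideal pressure and the brackets denote the average over $Y$. Our final bounds apply to every limit point of these quantities as $\Lambda\to\mathbb R^3$. The zero-range gas is defined by then letting $\delta\to0$ at fixed $a$.

### An Exact Inequality for the Pair Propagator

Call a polynomial *stable* if it has no zero when all of its variables have positive real part. We use two standard facts [15,19]. Each operation below takes a stable polynomial to one that is stable or identically zero:

1. Fixing a variable at a value on the imaginary axis (Hurwitz's theorem).
2. Replacing $A+vB$ by $A+c\,\partial_uB$, where $c\ge0$ and $A,B$ are independent of $v$ and affine in $u$ (the Lieb–Sokal lemma).

First replace the integrals in Eq. (2) by Riemann sums over a finite set $V$, with vertex weight $c\ge 0$. Let $\mathsf G$ be the real matrix of propagators with rows $V\sqcup\{1,2\}$ and columns $V\sqcup\{3,4\}$, where $1,\dots,4$ label arbitrary external points. For diagonal matrices $\mathsf u$ and $\mathsf v$, the Cauchy–Binet formula gives

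$$\det(1+\mathsf u\,\mathsf G\,\mathsf v\,\mathsf G^{T})=\sum_{|I|=|J|}u^Iv^J(\det\mathsf G_{IJ})^2 .$$

This polynomial is stable, because $\mathsf u^{-1}+\mathsf G\mathsf v\mathsf G^T$ has a positive definite Hermitian part.

At each $Y\in V$, apply the second operation to $(u_Y,v_Y)$ and then set $u_Y=0$. This keeps exactly the terms in which $Y$ lies in both $I$ and $J$, with weight $c$, or in neither. The constant term stays positive throughout. Hence

$$W_0+\sum_{i=1,2}\ \sum_{j=3,4}W_{ij}u_iv_j+W_{12;34}\,u_1u_2v_3v_4 \tag{4}$$

is stable, where $W_{ij}=W(i;j)$ and $W_{12;34}=W(1,2;3,4)$.

Now set $v_j=is_j$ with $s_j$ real, and $u_i=-i\zeta_i$. Equation (4) becomes $W_0+B_1\zeta_1+B_2\zeta_2+D\zeta_1\zeta_2$, where $B_i=W_{i3}s_3+W_{i4}s_4$ and $D=W_{12;34}s_3s_4$. Its zeros satisfy

$$\operatorname{Im}\zeta_1=\frac{W_0D-B_1B_2}{|B_1+D\zeta_2|^2}\operatorname{Im}\zeta_2 .$$

Stability forbids a zero with both imaginary parts positive. Thus $B_1B_2-W_0D\ge0$ for all real $s_3,s_4$, which is the Rayleigh condition of Ref. [16]. The discriminant of this quadratic form gives

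$$\big|W_0W_{12;34}-W_{13}W_{24}-W_{14}W_{23}\big|\le2\sqrt{W_{13}W_{24}W_{14}W_{23}}. \tag{5}$$

By the Gram bound, Eq. (5) survives the limit of the Riemann sums.

Differentiating the series gives $\partial_gW_0=\int_\Lambda dY\,W(Y;Y)$ and $\partial_gW(X;Z)=\int_\Lambda dY\,W(X,Y;Z,Y)$. Choosing $(1,2,3,4)=(X,Y,Z,Y)$ in Eq. (5) and writing $R=\sqrt\Gamma$, we obtain

$$\boxed{\ \Big|\partial_g\Gamma(X,Z)-\int_\Lambda dY\,\Gamma(X,Y)\Gamma(Y,Z)\Big|\le2R(X,Z)\int_\Lambda dY\,R(Y,Y)R(X,Y)R(Y,Z).\ } \tag{6}$$

This holds for every $\mu$, $g\ge0$, $\delta$ and $\Lambda$. Both nonlinear terms are homogeneous of degree two in $\Gamma$. Passing to the $T$-matrix $g^2\Gamma$ therefore introduces no divergent factor in the zero-range limit.

### Bracketing the Equation of State

Let $*$ denote convolution over all of space-time. For a kernel $\chi\ge0$, the ladder $L[\chi]=\sum_{n\ge1}g^{n-1}\chi^{*n}$ solves $\partial_gL=L*L$. Since $\Gamma=G^2$ at $g=0$, dropping the right-hand side of Eq. (6) gives exactly the NSR theory:

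$$P_{\rm NSR}-P_0=\sum_{n\ge1}\frac{g^n}{n}(G^2)^{*n}(0),\qquad C_{\rm NSR}=g^2L[G^2](0). \tag{7}$$

Keeping that term gives our self-consistent condition. Let $\bar R(X)>0$ and $\partial_g\bar R$ be jointly continuous in $X$ and in the coupling, from 0 up to $g$. Suppose that

$$\partial_g\bar R^2\ \ge\ \bar R^2*\bar R^2+\mathcal E,\qquad \mathcal E=2\bar R(0)\,\bar R\,(\bar R*\bar R), \tag{8}$$

and that $G^2\le\chi\le\bar R^2|_{g=0}$ for some kernel $\chi$.

We first show that $\Gamma(X,Z)\le\bar R(X-Z)^2$. Let $m(g)$ be the larger of 1 and the maximum of $\Gamma/\bar R^2$ over $X,Z\in\Lambda$. Equations (6) and (8) give $\partial_g\Gamma\le m^2\partial_g\bar R^2$, so that

$$\Gamma-\bar R^2\le\int_0^g dg'\,(m^2-1)\,\partial_{g'}\bar R^2 .$$

Since $\Lambda$ is compact, this implies $m-1\le\text{const}\int_0^g(m-1)\,dg'$. Grönwall's lemma gives $m=1$. Iterating the integrated form of Eq. (8) also gives $L[\chi]\le\bar R^2$.

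Next, let $L_\Lambda\le L[\chi]$ be the ladder of $G^2$ with all vertices in $\Lambda$. Put $d=|\Gamma-L_\Lambda|$ and $\bar d=\bar R^2-L[\chi]\ge0$. Subtracting the flow equations, we find

$$d\le\int_0^g dg'\,\big(\bar R^2*_\Lambda d+d*_\Lambda L[\chi]+\mathcal E\big),\qquad \bar d\ge\int_0^g dg'\,\big(\bar R^2*\bar d+\bar d*L[\chi]+\mathcal E\big),$$

where $*_\Lambda$ restricts the integration to $\Lambda$. Grönwall's lemma, applied to the positive part of $d-\bar d$, gives $d\le\bar d$.

Finally, $\langle L_\Lambda(Y,Y)\rangle_\Lambda\to L[G^2](0)$ by dominated convergence. Equation (3) then yields

$$\boxed{\ |P-P_{\rm NSR}|\le\int_0^g dg'\,\bar d(0),\qquad |C-C_{\rm NSR}|\le g^2\,\bar d(0),\ } \tag{9}$$

together with $P-P_0\le\int_0^g dg'\,\bar R(0)^2$. Any finite solution of Eq. (8), at any temperature, thus brackets the exact equation of state.

## III. Explicit Bounds up to the Unitarity Limit

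### Two-Body Input

Let $p_\sigma(x)=(2\pi\sigma)^{-3/2}e^{-x^2/2\sigma}$, where $\sigma$ runs over all positive multiples of $\delta$ and is not reduced modulo 1. Then $p_\sigma^2=\tau_0(\sigma)p_{\sigma/2}$, with $\tau_0=(4\pi\sigma)^{-3/2}$. The vacuum ladder is

$$\tau(\sigma)\,p_{\sigma/2}\equiv\rho(\sigma)^2p_\sigma^2,\qquad \tau=\sum_{n\ge1}g^{n-1}\tau_0^{*n},$$

where the convolution is in $\sigma$, and $\partial_g\tau=\tau*\tau$. The generating function of $\tau_0$ is

$$\Pi(E)=\delta\sum_\sigma\tau_0(\sigma)e^{\sigma E}=\int_0^\infty\frac{\sqrt{E'}}{4\pi^2}\,\frac{\delta\,dE'}{e^{\delta(E'-E)}-1}\ \propto\ \mathrm{Li}_{3/2}(e^{\delta E}).$$

Unitarity is at $g_c=1/\Pi(0)\propto\sqrt\delta$, and $1/a=4\pi(1/g_c-1/g)$. We take $g\le g_c$.

As a function of $e^{\delta E}$, the ratio $\Pi/(1-g\Pi)$ is analytic off $[1,\infty)$ and bounded at infinity. On the upper side of the cut, $\operatorname{Im}\Pi=\sqrt E/4\pi$. Cauchy's formula therefore gives

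$$\tau(\sigma)=\int_0^\infty\frac{\sqrt E}{4\pi^2}\,\frac{e^{-\sigma E}\,dE}{|1-g\Pi(E)|^2}. \tag{10}$$

For $E>0$, integrate $\Pi'(E)$ by parts and subtract the principal-value integral $\int_0^\infty E'^{-1/2}(E'-E)^{-1}dE'=0$. This gives

$$\operatorname{Re}\Pi'(E)=\frac{\delta}{8\pi^2}\int_0^\infty\frac{dE'}{\sqrt{E'}}\Big[\frac1{e^{s}-1}-\frac1s\Big]_{s=\delta(E'-E)}<0 .$$

Thus $\operatorname{Re}(1-g\Pi)\ge0$, and $|1-g\Pi|$ increases with $E$. Equation (10) shows that $\tau$ decreases with $\sigma$. After the substitution $E\to E/\sigma$, it also shows that $\rho$ increases. With $\rho_1=\rho(1)$, we conclude that

$$\rho(\sigma)\le\rho_1\max(1,\sigma)^{3/4},\qquad g^2\tau(\sigma)\le4\sqrt{\pi/\sigma}. \tag{11}$$

The second bound follows from $|1-g\Pi|\ge g\operatorname{Im}\Pi$.

The phase shift $\varphi=-\arg(1-g\Pi)$ lies in $[0,\pi/2]$. At fixed $E$ it obeys $\sqrt E\cot\varphi=-1/a+O(\sqrt\delta)$, as required of a zero-range limit. We use as our flow variable

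$$b=q\int_0^g\rho_1^2\,dg'=\frac{2^{3/2}}{\pi}\int_0^\infty e^{-E}\varphi(E)\,dE\le\sqrt2 . \tag{12}$$

This is the Beth–Uhlenbeck coefficient $2\Delta b_2$. At unitarity it tends to $\sqrt2$ as $\delta\to0$.

### Solution of the Self-Consistent Inequality

For $z<1$, Eq. (1) reads $G=\sum_{\ell\ge0}(-1)^\ell z^{t+\ell}p_{t+\ell}$. The logarithmic derivative of $z^\sigma p_\sigma(x)$ is $\sigma^{-2}(\sigma^2\ln z-3\sigma/2+x^2/2)$, which changes sign at most once. The terms therefore first rise and then fall, or only fall. Such an alternating sum is bounded in magnitude by its largest term, so

$$G^2\le\chi\equiv\sum_{\ell\ge0}\big(z^{t+\ell}p_{t+\ell}\big)^2 .$$

We look for a solution of Eq. (8) of the form $\bar R=S+wF$, where

$$S^2=\sum_{\sigma=t,\,t+1,\dots}\big[y^\sigma\rho(\sigma)p_\sigma(x)\big]^2,\qquad F=q\rho_1\eta^tf(x),\qquad f=\Big(1+\frac{x^2}8\Big)^{-2}, \tag{13}$$

and $\eta=7y/6$. The effective fugacity $y(b)\le1/8$ and the tail amplitude $w(b)$ increase from $y(0)=z$ and $w(0)=0$. At $y=z$ we have $S^2=L[\chi]$.

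Using $\partial_g\tau=\tau*\tau$ and $\sigma\ge t$, and writing a dot for $d/db$, we find

$$\partial_g\bar R\ge\frac{S^2*S^2}{2S}+wF\,\partial_g\ln\rho_1+q\rho_1^2\Big(\frac{\dot y}{y}\,t\bar R+\dot wF\Big). \tag{14}$$

We need three properties of $f$:

- Direct differentiation gives $\nabla^2f\le\frac3{16}f$ and $\nabla^2f^2\le\frac{49}{40}f^2$. Since $\ln(7/6)>49/320$, it follows that $p_\sigma*f\le(7/6)^\sigma f$ and $p_{\sigma/2}*f^2\le(7/6)^{2\sigma}f^2$.
- The function $f$ is a multiple of the Poisson kernel. Its semigroup law gives $q\,f*f\le16\sqrt\pi\,f\le29f$.
- The inequality $1+(s+s')^2\le\frac43(1+s^2)(1+s'^2)$ gives $f(x')f(x-x')\le\frac{16}9f(x)$.

We also use repeatedly that the times of $Y$ and $X-Y$ add up to $t$ or to $t+1$, and that $\eta<1/2$.

Put $r=wF$, and mark by a tilde a function evaluated at $X-Y$ rather than at $Y$. Let $N$ be the $L^2(dY)$ norm of $S\tilde r+r\tilde S+r\tilde r$. The Minkowski and Cauchy–Schwarz inequalities give

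$$\bar R^2*\bar R^2\le\big(\sqrt{S^2*S^2}+N\big)^2\le\bar R\Big(\frac{S^2*S^2}{S}+\frac{N^2}{r}\Big),$$

where the last term is absent if $w=0$. Expanding the square, and using $r\tilde r\le\frac{16}9q\rho_1w\,r(X)$, we have

$$N^2\le2S^2*r^2+\tfrac{32}9\,q\rho_1w\,r\,(\bar R*\bar R).$$

Equation (11) also gives

$$\bar R(0)\le q\rho_1y\big[(1-y^2)^{-1/2}+\tfrac76w\big]. \tag{15}$$

Hence $\bar R(0)+\frac{16}9q\rho_1w\le q\rho_1H$, with $H=1.01y+2w$. Equation (8) therefore holds if

$$\partial_g\bar R\ge\frac{S^2*S^2}{2S}+w\,\frac{S^2*F^2}{F}+q\rho_1H\,(\bar R*\bar R). \tag{16}$$

Four convolutions remain to be estimated.

**(a)** The heat-kernel bound on $f^2$ and the decrease of $\tau$ give

$$S^2*F^2\le F^2\Big[\int_{0<s\le1}\tau(s)\,ds+\tau(1)\frac{\eta^2}{1-\eta^2}\Big].$$

The part $s<1/2$ of the integral is at most $(\tau*\tau)(1)/2\tau(1)=\partial_g\ln\rho_1$. On the rest, $\tau(s)\le\tau(1)s^{-3/2}$, which contributes at most $(2\sqrt2-2+2^{3/2}\delta)\tau(1)\le0.86\,\tau(1)$. Since $\tau(1)=2^{-3/2}q\rho_1^2$, we obtain

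$$S^2*F^2\le F^2\big(\partial_g\ln\rho_1+\tfrac13q\rho_1^2\big).$$

**(b)** Since $S\le\sum_\sigma y^\sigma\rho p_\sigma$, we have $S*S\le\sum_\sigma y^\sigma(\rho*\rho)(\sigma)p_\sigma$. The term $\sigma=t$ is at most $\rho_1tS$.

For $\sigma=t+\ell$ with $\ell\ge1$, Eq. (11) gives $\rho*\rho\le\rho_1^2\sigma\max(\sigma,\sigma^2/4)^{3/4}$. The maximum of $e^{-x^2/2\sigma}/f$ is 1 for $\sigma\le2$, and $(\sigma/2)^2e^{4/\sigma-2}$ otherwise. The $\ell$-th term is thus at most $\rho_1F\,y^\ell(6/7)^t\Phi(\sigma)$, where $\Phi$ is the increasing function

$$\Phi(\sigma)=\begin{cases}\sigma^{1/4},&\sigma\le2,\\ \sigma^{1/4}(\sigma/2)^2e^{4/\sigma-2},&2\le\sigma\le4,\\ 2^{-7/2}\sigma^3e^{4/\sigma-2},&\sigma\ge4.\end{cases}$$

The factor $(6/7)^t\Phi$ is at most $1.03$ for $\ell=1$, at most $1.53$ for $\ell=2$, and at most $(\ell+1)^3/30$ for $\ell\ge3$. Summing at $y\le1/8$, we obtain

$$S*S\le\rho_1\big[tS+y(1.03+2y)F\big].$$

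**(c)** The heat-kernel bound on $f$, together with $\rho(\sigma)\le\rho_1\max(1,\sigma)$, gives

$$2S*F\le2\rho_1F\Big[t+\eta(1-t)+\sum_{\ell\ge1}\eta^\ell\big(\ell+\tfrac{1+\delta}2\big)\Big]\le\rho_1F\,(t+1+5y).$$

**(d)** The Poisson bound gives $F*F\le29\rho_1F$.

We insert these estimates into Eq. (16) and compare with Eq. (14). The whole problem then reduces to two ordinary differential inequalities that contain neither the cutoff nor the volume:

$$\dot y\ge yH,\qquad \dot w\ge K\equiv\frac w3+H\big[y(1.03+2y)+w(1+5y+29w)\big]. \tag{17}$$

### Pressure and Contact

We first take $z=1/10$ and write $y=ze^\nu$. Let $\dot\nu$ and $\dot w$ be the piecewise linear functions of $b$ with the node values in Table I, and integrate them from $\nu=w=0$.

**Table I.** A solution of Eq. (17) at $z=1/10$. The columns $y$, $H$, $K$ and $\epsilon$ are rounded up.

| $b$ | $\dot\nu$ | $\dot w$ | $y$ | $w$ | $H$ | $K$ | $\epsilon$ |
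|---|---|---|---|---|---|---|---|
| 0 | 0.101 | 0.013 | 0.10000 | 0 | 0.1010 | 0.0125 | 0.011 |
| 0.5 | 0.125 | 0.022 | 0.10582 | 0.00875 | 0.1244 | 0.0213 | 0.156 |
| 1 | 0.165 | 0.042 | 0.11377 | 0.02475 | 0.1645 | 0.0411 | 0.388 |
| 1.42 | 0.232 | 0.094 | 0.12367 | 0.05331 | 0.2316 | 0.0935 | 0.751 |

At every node, $\dot\nu\ge H$, $\dot w\ge K$ and $y<1/8$. The functions $y$ and $w$ are nonnegative, increasing and convex, and so are $H$ and $K$. These lie below their chords, so Eq. (17) holds on the whole interval $0\le b\le1.42$. By Eq. (12), this covers every $g\le g_c$.

Since $L[\chi](0)\ge(zq\rho_1)^2$, Eq. (15) gives

$$\bar d(0)\le\bar R(0)^2-(zq\rho_1)^2\le(zq\rho_1)^2\,\epsilon,\qquad \epsilon=\frac{y^2}{z^2}\Big[(1-y^2)^{-1/2}+\frac76w\Big]^2-1. \tag{18}$$

The function $\epsilon(b)$ is also increasing and convex. The trapezoid rule therefore overestimates its integral, and Table I gives $\int\epsilon\,db\le0.42$.

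For smaller $z$, put $\theta=10z$ and replace $(\nu,w)$ by $(\theta\nu,\theta^2w)$. Then $y$, $H$ and $K$ are at most $\theta$, $\theta$ and $\theta^2$ times their previous values, so Eq. (17) still holds. Moreover, $\epsilon$ is bounded by a power series in $\theta$ with nonnegative coefficients and no constant term. Hence

$$\epsilon\le7.6\,z,\qquad \int\epsilon\,db\le4.2\,z. \tag{19}$$

The leading virial term of the contact is

$$C_2=(gzq\rho_1)^2, \tag{20}$$

which tends to $16\pi z^2/\lambda^4$ at unitarity as $\delta\to0$. Combining Eqs. (9), (18) and (19) and restoring units, we arrive at our explicit result. For all $z\le1/10$, all $1/a\le0$ and all $\delta\le1/100$,

$$\boxed{\ |P-P_{\rm NSR}|\le4.2\,z^3\,\frac{k_BT}{\lambda^3},\qquad |C-C_{\rm NSR}|\le7.6\,z\,C_2.\ } \tag{21}$$

The pressure can also be bracketed without evaluating $P_{\rm NSR}$. The inequality following Eq. (9) gives $P-P_0\le q(bz^2+4.2z^3)$ directly.

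For the other direction, we use $G^2\ge\chi_0-\chi_1\ge0$, where

$$\chi_0=z^{2t}p_t^2,\qquad \chi_1=\min\Big(\chi_0,\ 2z^{2t}p_t\sum_{\ell\ge1}z^\ell p_{t+\ell}\Big).$$

In Eq. (7), keep only the chains whose time steps add up to 1. Then apply the elementary bound $\prod(\chi_0-\chi_1)\ge\prod\chi_0-\sum\chi_1\prod'\chi_0$, where the prime omits the factor replaced by $\chi_1$. The first term sums to $qbz^2$.

In the second term, the chain of length one vanishes as $\delta\to0$, because $g\le g_c$. For the remaining chains we use Eq. (11) and the Gaussian integral $\int p_{(1-t)/2}\,p_t\,p_{t+\ell}\,d^3x\le q^2[(1+3t)/2]^{-3/2}$. In the limit, their sum is at most

$$\frac{2z^3}{1-z}\,2^{3/2}q^2\int_0^1\frac{4\sqrt\pi\,dt}{(1-t)^{1/2}(1+3t)^{3/2}}=\frac4\pi\,\frac{qz^3}{1-z}\le1.42\,qz^3 .$$

Together with Eq. (21), this shows that the unitary gas obeys

$$\boxed{\ \sqrt2\,z^2-5.7\,z^3\ \le\ \frac{\lambda^3(P-P_0)}{k_BT}\ \le\ \sqrt2\,z^2+4.2\,z^3,\qquad z\le\tfrac1{10}.\ } \tag{22}$$

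For example, $1.028\le P/P_0\le1.041$ at $z=0.05$, and $1.042\le P/P_0\le1.094$ at $z=0.1$. The accepted third-order term, $2\Delta b_3z^3\approx-0.710z^3$ [5], lies inside this bracket.

For a population imbalanced gas, the square in Eq. (2) becomes $\det G_\uparrow\det G_\downarrow$. The Cauchy–Schwarz inequality, used as in Ref. [20], bounds the interaction pressure by the mean of the two balanced ones. For $z_\uparrow,z_\downarrow\le1/10$, we therefore have

$$\frac{\lambda^3(P-P_0)}{k_BT}\le\frac b2\big(z_\uparrow^2+z_\downarrow^2\big)+2.1\big(z_\uparrow^3+z_\downarrow^3\big). \tag{23}$$

## IV. Conclusions and Remarks

The estimates of Refs. [7–9] are more precise than our bracket and reach much lower temperatures. What Eqs. (21) and (22) add is a proved error. They control all orders of the virial series and all diagrams beyond the ladder, and they do not assume that either expansion converges. At the edge of our range, near $T\approx3.6\,T_F$, the NSR pressure is certified to within $2.2\%$ of the total pressure.

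Three limitations should be noted:

- Equation (6) holds at every temperature, but we have constructed a solution of Eq. (8) that is uniform in the cutoff only for $z\le1/10$ and $1/a\le0$.
- For imbalanced gases, Eq. (23) is one-sided and is not sharp at second order. We do not treat the upper branch.
- Our bounds hold for every limit point of the regularization in Section II. We have not proved that the limit is unique or independent of the regularization.

In conclusion, we have shown that the full correction to the ladder flow of the pair propagator is bounded by the propagator itself. This gives a self-consistent normal-phase theory which, unlike that of Ref. [3], carries its own rigorous error bar. Any sharper solution of Eq. (8) will narrow that error bar or extend its range through Eq. (9).
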